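\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newenvironment{altproof}[1]{\noindent{\em Proof of {#1}}.}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.5cm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\tri}{\operatorname{Tri}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
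\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence of gap solitons]{Nonexistence of gap solitons for periodic
Schr\"odinger equations with a sign-changing Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
$$-u_i''+V(x)u_i=\Ga(x)|u|^2u_i\hbox{ on }\R,\ i=1,2,\dots,K,$$
where $K\geq 1$, $V$ and $\Ga$ are periodic and $0$ lies in a finite gap of the
spectrum of $-d^2/dx^2+V$. A nontrivial solution vanishing at infinity, a gap
soliton, always exists if $\Ga$ is positive or negative. Pankov posed the
existence problem for nonlinearities which change sign. We show that in general
the answer is negative. For every periodic potential and every frequency in a
finite gap close to one of its edges, and for every frequency in every
sufficiently high gap, we construct a periodic $\Ga$ admitting no gap soliton.
The proof produces an exact saddle connection of the period map. Its main tool is
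a correction scheme which acts through the complex poles of the solutions.
\end{abstract}

\maketitle

{\bf MSC 2020:} Primary: 35Q55; Secondary: 34C37, 34M35, 35Q60, 37J46

{\bf Keywords:} photonic crystals, gap soliton, sign-changing nonlinearity,
strongly indefinite functional, saddle connection, movable singularities.

\section*{Introduction}
\setcounter{section}{1}

This paper deals with the Schr\"odinger system of Kerr type
\begin{equation}\label{eq}
-u_i''+V(x)u_i=\Ga(x)|u|^2u_i\quad\hbox{in }\R,\quad i=1,2,\dots,K,
\end{equation}
where $u=(u_1,\dots,u_K):\R\to\R^K$ and $V$, $\Ga$ are periodic. The scalar
equation $K=1$ is the main case, and $K=2$ covers its complex solutions.
System \eqref{eq} governs time-harmonic light in a one-dimensional photonic
crystal and standing waves of Bose-Einstein condensates in optical lattices
\cite{Pankov,KMT}. The medium is self-focusing where $\Ga>0$ and defocusing where
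$\Ga<0$. A {\em gap soliton} is a nontrivial solution such that $u(x)\to0$ as
$|x|\to\infty$. Our standing hypothesis is:
\begin{itemize}
\item[(V)] $V\in L^\infty(\R)$ is $1$-periodic and $0$ lies in a finite gap of
$\sigma(-d^2/dx^2+V)$.
\end{itemize}
Gap solitons are then the nontrivial critical points of the strongly indefinite
functional
$$\mathcal J(u)=\frac12\int_\R|u'|^2+V(x)|u|^2\,dx-\frac14\int_\R\Ga(x)|u|^4\,dx,
\qquad u\in H^1(\R)^K.$$

If $\Ga$ has one sign and is bounded away from $0$, then a gap soliton exists.
Results of this kind, valid in any dimension and for general subcritical
nonlinearities, are due to Alama and Li \cite{AlamaLi}, Troestler and Willem
\cite{TW}, Kryszewski and Szulkin \cite{KS} and Pankov \cite{Pankov}. Ground states
were found by Pankov \cite{Pankov} and by Szulkin and Weth \cite{SW}, and for
systems, including \eqref{eq} with positive $\Ga$, by Mederski \cite{Mederski}.

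In the introduction to \cite{Pankov}, Pankov singled out as completely open the
existence of gap solitons when the nonlinearity changes sign with $x$. If the
linear part is positive definite, then a change of sign is compatible with the
usual variational methods, see e.g. \cite{BM}. In a finite gap, the results known
to us are of two types. Linking theorems give solutions when a term of one sign
dominates, see Chen, Wang and Xiao \cite{CWX}, Bernini and Bieganowski \cite{BB}
and Bieganowski \cite{B1,B2}. Other results concern asymptotic regimes, see e.g.
\cite{BBP}. They leave open whether (V) alone guarantees a gap soliton for every
periodic $\Ga\neq0$. We show that it does not.

Recall from Floquet theory \cite{Eastham} that under (V) there are $\gamma>0$, an
integer $n\geq1$ and real solutions $y_1,y_2$ of $y''=Vy$ such that
$y_1y_2'-y_1'y_2=1$,
\begin{equation}\label{eq:Floquet}
y_1(x+1)=(-1)^ne^{-\gamma}y_1(x),\qquad y_2(x+1)=(-1)^ne^{\gamma}y_2(x),
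\end{equation}
and each $y_i$ has exactly $n$ zeros in $[0,1)$. Here $n$ is the number of the gap
and $\gamma$ is the Floquet exponent. The main result reads as follows.

\begin{Th}\label{ThMain}
There is an absolute constant $\kappa>0$ with the following property. Suppose
that (V) holds and $\gamma\leq\kappa n$. Then there are an integer $m\geq1$ and a
sign-changing $m$-periodic $\Ga\in\cC^1(\R)$, of class $\cC^\infty$ if $V$ is, such
that \eqref{eq} has no gap soliton for any $K\geq1$.

More precisely, the scalar equation has a $2m$-periodic solution $u_*\neq0$, and
every nontrivial solution $u$ of \eqref{eq} which vanishes at $-\infty$ extends to
$\R$ and satisfies $u(x)-u_*(x)\mathbf e\to0$ as $x\to+\infty$ for some unit vector
$\mathbf e\in\R^K$.
\end{Th}

The condition $\gamma\leq\kappa n$ is met in a part of every finite gap of every
potential.

\begin{Cor}\label{Cor}
Let $W\in L^\infty(\R)$ be $1$-periodic and let $\lambda$ lie in a finite gap of
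$\sigma(-d^2/dx^2+W)$. The conclusion of Theorem \ref{ThMain} holds for
$V=W-\lambda$ in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda$ is sufficiently close to either edge of the gap;
\item[(b)] $\lambda\geq|W|_\infty^2/(4\kappa^2)$;
\item[(c)] $|W|_\infty\leq\min\{1,\kappa\}$.
\end{itemize}
\end{Cor}

Hence the sign condition in \cite{Pankov,SW,Mederski} cannot be dropped, even for
smooth coefficients and a pure cubic nonlinearity. In our examples $0$ is the only
critical point of $\mathcal J$, although $\Ga$ is positive on an open set and each of
the coefficients $1$ and $-1$ would give a soliton. Let us also make clear what is
not proved. The function $\Ga$ depends on the frequency and its period is a
multiple of that of $V$. We make no claim about the range $\gamma>\kappa n$ or about
higher space dimensions.

The obstruction is a saddle connection: each branch of the unstable manifold of
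$0$ for the period map lies in the stable manifold of another saddle. For
autonomous equations with suitable non-homogeneous nonlinearities this mechanism is
classical \cite[Section 6]{BL}, and conservation of energy reduces it to one scalar
condition. Under (V) no first integral is at our disposal. A saddle connection then
requires a whole function, the splitting of the separatrices, to vanish
identically, and this amounts to infinitely many conditions.

We meet them in two stages. First, since $\Ga$ may change sign and the linear
solutions oscillate, period maps can approximate a model map which has a
connection. Here we use the method of Anders\'en and Lempert \cite{AL} and
Forstneri\v c and Rosay \cite{FR}. That method produces automorphisms of $\C^2$,
which have no saddle connections by a theorem of Ushiki \cite{Ushiki}, so a second
idea is needed. It is well known that complex singularities govern the splitting of
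separatrices \cite{GL}, and that the expansions of solutions of $u''=q(x)u-2u^3$ at
a movable singularity contain a logarithm with coefficient proportional to $q''$,
as in the Painlev\'e test (cf. \cite{Hille}). We use this term as a control. We
arrange that along the complexified connection a pole crosses the real axis. Then
the high Fourier modes of the Melnikov function are essentially the values of $q''$
at the pole. This allows us to remove the splitting by an iteration on shrinking
strips, as in KAM theory.

Section \ref{sect:Scattering} contains the approximation result. In Section
\ref{sect:Setting} we introduce the model and continue solutions past a pole. The
exact connection is obtained in Section \ref{sect:Exact}, and Section
\ref{sect:Proof} is devoted to the proofs of Theorem \ref{ThMain} and Corollary
\ref{Cor}.

\section{Scattering maps - approximation via kicks}\label{sect:Scattering}

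Let $e_\theta=(\cos\theta,\sin\theta)$ and $L_t=\diag(e^{-t},e^t)$. The dot denotes
the bilinear product in $\C^2$, and a map is called {\em real} if it commutes with
complex conjugation. For $G\in\cC_0^\infty(\R,\C)$ consider
\begin{equation}\label{eq:G}
-v''-v=G(\theta)v^3.
\end{equation}
If the solution equal to $z\cdot e_\theta$ to the left of $\supp G$ exists on $\R$,
then it has the form $\cN_G(z)\cdot e_\theta$ to the right of $\supp G$. We call
$\cN_G$ the {\em scattering map}. By variation of constants it is the transfer map of
\begin{equation}\label{eq:z}
z'=-G(\theta)(z\cdot e_\theta)^3e_\theta'.
\end{equation}
It is odd and holomorphic, and it does not change when $G$ is translated by a
multiple of $\pi$. Placing the supports one after another, we see that a
composition of scattering maps is a scattering map.

We shall use the classical Liouville transformation. Let $W\in L^\infty(\R)$ be real
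and let $y=(y_1,y_2)$ be a pair of real solutions of $y''=Wy$ with Wronskian $1$.
Write $y(x)=\varrho(x)e_{\theta(x)}$ with $\varrho>0$. Then $\theta'=\varrho^{-2}$ and
$\varrho''=W\varrho+\varrho^{-3}$. Hence $v$ solves \eqref{eq:G} on the range of $\theta$ if
and only if $u=\varrho\,(v\circ\theta)$ solves
\begin{equation}\label{eq:Liouville}
-u''+Wu=\varrho^{-6}(G\circ\theta)\,u^3,
\end{equation}
and $v=z\cdot e_\theta$ corresponds to $u=z\cdot y$. The choice $W=-1$,
$y(x)=L_se_x$ gives
\begin{equation}\label{eq:conj}
L_s^{-1}\circ\cN_G\circ L_s=\cN_{G^s},
\end{equation}
where $G^s$ is a positive multiple of a reparametrization of $G$. If $G$ is supported
in $(0,k\pi)$ for an integer $k$, then so is $G^s$.

Let $\mu\in\C^d$ be a parameter. A Hamiltonian $H_0(z)+\sum_{j=1}^d\mu_jH_j(z)$ is
called {\em elementary} if all $H_j$ are even real polynomials and
$H_j(z)=O(|z|^4)$ for $j\geq1$. A holomorphic map $\Psi(z,\mu)$ is {\em attainable} on
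a compact set $A\subset\C^2$ if, on some neighborhood of $A\times\{0\}$, it is a
uniform limit of finite compositions of real-time flow maps of elementary
Hamiltonians. Compositions of attainable maps are attainable.

\begin{Lem}\label{LemApprox}
Let $\Psi$ be attainable on $A$, where $0\in A$ and $D_z\Psi(0,0)=I$. Then, on a
neighborhood of $A\times\{0\}$, $\Psi$ is a uniform limit of maps
$\cN_{G_\mu}(z)$, where $G_\mu=G_0+\sum_j\mu_jG_j$ and $G_j\in\cC_0^\infty(\R,\R)$.
\end{Lem}

\begin{proof}
We use the following standard consequence of the product formulas for sums and
commutators \cite[Section 4.8]{Forstneric}. Suppose that a vector field lies in the
real Lie algebra generated by some complete holomorphic vector fields on
$\C^{2+d}$, and that its flow exists on a compact set up to time $t$. Then its
time-$t$ map is a uniform limit on this set of compositions of flow maps of the
generators.

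As generators we take the fields with Hamiltonians $l^2$, $l^4$ and $\mu_jl^4$, where
$l$ is any real linear form in $z$. If the Poisson bracket $\{l,\tilde l\}$ equals
$1$, then $\{l^{2k},l^3\tilde l\}=2k\,l^{2k+2}$. The powers $l^{2k}$ span the forms of
degree $2k$. So the generated algebra contains the field of every elementary
Hamiltonian.

The flows of the generators are elements of $SL_2(\R)$ and {\em kicks}
$$z\mapsto z-t(\mu)(z\cdot e_\theta)^3e_\theta',\qquad t\hbox{ real and affine}.$$
A conjugate of a kick by an element of $SL_2(\R)$ is a kick. Hence $\Psi$ is a uniform
limit of maps $L\circ k$, where $L\in SL_2(\R)$ and $k$ is a composition of kicks. By
the Cauchy estimates at $0$ we have $L\to I$, so $L$ may be omitted. Finally,
\eqref{eq:z} shows that a kick is the locally uniform limit of $\cN_{t(\mu)G}$ when
$G\geq0$ has integral $1$ and its support shrinks to $\theta$.
\end{proof}

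\section{Complex setting}\label{sect:Setting}

In this section we study small perturbations
\begin{equation}\label{eq:q}
u''=q(x)u-2u^3
\end{equation}
of the equation $u''=-2u^3$. Cauchy data are denoted by $z=(u,p)$. For $q=0$ the
energy $H(z)=p^2+u^4$ is conserved. The solution with data $(0,a)$ at $x=0$ is
$u_a(x)=\sqrt a\,\mathrm{sl}(\sqrt a\,x)$, where $\mathrm{sl}$ is the lemniscate sine.
This is an elliptic function whose poles are the points $\frac\varpi2(j+ik)$ with $j,k$
odd, where $\varpi=2\int_0^1(1-t^4)^{-1/2}dt$. They are simple, with residues $\pm i$.
Put $w=a^2$ and $c_*=(\varpi/2)^4$. Then $x$ is a pole of $u_a$ if and only if
$$wx^4\in\Pi:=\{c_*(j+ik)^4\,|\ j,k\hbox{ odd}\}.$$
The elements of $\Pi$ of modulus less than $676c_*$ are $-4c_*$, $-324c_*$ and
$(28\pm96i)c_*$. Let
$$x_0=\tfrac34,\qquad w_0=(28+96i)c_*x_0^{-4},\qquad X_0(w)=x_0(w_0/w)^{1/4}
\ \hbox{ for $w$ near $w_0$},$$
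and note that $|w_0|<676c_*$. For a small $r\in(0,1/4)$ we set
$$\Delta=\{x\in\C\,|\ |x-x_0|<r\},\qquad x_\pm=x_0\pm r/2,\qquad
U=\{w\,|\ |X_0(w)-x_0|<r/4\}.$$
We may assume that $\overline U$ lies in the open first quadrant and in
$\{|w|<676c_*\}$. Thus, for $w\in\overline U$, the function $u_{\sqrt w}$ has a pole at
$X_0(w)$ and at no other point of $[0,1]$. Its residue $\iota\in\{i,-i\}$ does not depend
on $w$.

Let $\tri(\zeta)$ be the convex hull of $\{x_-,x_+,\zeta\}$. It will be convenient to
allow functions $q$ which are holomorphic only in a part of $\Delta$. Accordingly,
the classes $\cC^k$ are meant in the real sense.

\begin{Lem}\label{LemPole}
If $r$ is small, then there are $C>0$ and $\cC^2$ maps $\Psi_\pm(\zeta,\eta,q)\in\C^2$,
defined for $|\zeta-x_0|<r/3$, $|\eta|<|w_0|$ and $\|q\|_{\cC^6(\overline\Delta)}<1$, with the
following properties. Suppose that $q$ is holomorphic near $\tri(\zeta)$. Then
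$\Psi_\pm(\zeta,\eta,q)$ are the Cauchy data at $x_\pm$ of a solution $u$ of \eqref{eq:q}
which is holomorphic in a neighborhood of $\tri(\zeta)$ cut along $\zeta+i[0,\infty)$. This
solution is holomorphic in $(\zeta,\eta)$ and
\begin{equation}\label{eq:rem}
\big|D_{(\zeta,\eta)}\big(u^2+(x-\zeta)^{-2}\big)\big|\leq C.
\end{equation}
If $q=0$, then $u$ has energy $10\eta$, and $u=u_{\sqrt w}$ for
$(\zeta,\eta)=(X_0(w),w/10)$, $w\in\overline U$.
\end{Lem}

\begin{proof}
Let $y=x-\zeta$ with $\arg y\in(-3\pi/2,\pi/2)$ and let $\partial$ be the Wirtinger
derivative. Put $q_j=\partial^jq(\zeta)$ for $j=0,1,2$ and
$q_3(y)=\frac12\int_0^1(1-t)^2\partial^3q(\zeta+ty)\,dt$. We look for
$u=\iota(y^{-1}+yk)$, where
$$k=-\frac{q_0}6+yk_1,\qquad k_1=-\frac{q_1}4+\frac{q_2}{10}\,y\log y+\eta y+y^2\Phi(y).$$
For holomorphic $q$ we have $q=q_0+q_1y+\frac12q_2y^2+q_3y^3$, and substitution turns
\eqref{eq:q} into
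$$(y^4\Phi)''-6y^2\Phi=y^2\cP,\qquad
\cP:=q_3+k\big(q_1+\tfrac12q_2y+q_3y^2+6k_1\big)+2yk^3.$$
This equation is satisfied if
\begin{equation}\label{eq:Volterra}
\Phi(y)=\frac15\int_0^1(1-t^5)\cP(ty)\,dt,\quad\hbox{and then}\quad
(y^4\Phi)'=\frac{y^3}5\int_0^1(3+2t^5)\cP(ty)\,dt.
\end{equation}
Now let $q$ be arbitrary. For fixed $y$ we regard the first formula, along the
segment $[0,y]$, as an equation for $t\mapsto\Phi(ty)$ in $\cC[0,1]$. For small $r$ it is a
contraction of the unit ball, because $\Phi$ enters $\cP$ only through $y^2\Phi$. The
fixed point depends analytically, with bounded derivative, on the data
$$q_0,\ q_1,\ q_2,\ \eta\in\C\qquad\hbox{and}\qquad ty,\ ty\log(ty),\ q_3(ty)\in\cC[0,1].$$
For $y=x_\pm-\zeta$ these data are $\cC^2$ functions of $(\zeta,\eta,q)$. We define $\Psi_\pm$ by
the resulting formulas for $u$ and $u'$, using \eqref{eq:Volterra} for $(y^4\Phi)'$.

If $q$ is holomorphic in a convex neighborhood of $\tri(\zeta)$, then the data are
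holomorphic in $(x,\zeta,\eta)$. So $u$ is holomorphic and solves \eqref{eq:q}. Moreover
$D_{(\zeta,\eta)}\Phi=O(1+|\log y|)$. Since $u^2+y^{-2}=-2k-y^2k^2$, we get \eqref{eq:rem}.

For $q=0$ the expansion gives $H=10\eta$. If $\zeta=X_0(w)$ and $10\eta=w$, then both
$\iota/u$ and $\iota/u_{\sqrt w}$ solve $v'=(1-wv^4)^{1/2}$, $v(\zeta)=0$, so they coincide.
\end{proof}

We fix $r$ and choose a family of solutions along which a pole crosses the real
axis. Let $U^*$ be the mirror image of $U$ in $\R$. There is a Jordan domain $\Omega$
with real-analytic boundary, symmetric about $\R$, such that
$\overline\Omega\cap\R=[0,w_*]$ for some $w_*>0$ and
\begin{itemize}
\item[(D1)] $u_{\sqrt w}$ has no pole on $[0,1]$ if $w\in\overline\Omega\setminus(U\cup U^*)$;
\item[(D2)] $\Im X_0>0$ on $\overline\Omega\cap\partial U$;
\item[(D3)] $-\rho:=\min_{\overline\Omega\cap\overline U}\Im X_0<0$.
\end{itemize}
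Indeed, consider the union of $[0,|w_0|]$ and the arc
$\{|w|=|w_0|,\ |\arg w|\leq\arg w_0+\epsilon\}$. For small $\epsilon>0$ this compact set has the
three properties. They say that it misses two closed sets and meets an open one, so
they are stable in the Hausdorff metric. Take the domain bounded by a nearby level
curve of the Green function of its complement, with pole at infinity. A small real
translation puts $0$ on the boundary.

Let $\psi$ be a real conformal map of the disc $|\beta-\frac12|<\frac12$ onto $\Omega$ with
$\psi(0)=0$ and $\psi(1)=w_*$. It extends univalently to a larger disc. With
$\Sigma_\sigma=\{\tau\in\C\,|\ |\Im\tau|<\sigma\}$ we define, for $\tau\in\overline\Sigma_{\pi/2}$,
$$w(\tau)=\psi\Big(\frac1{1+e^{-\tau}}\Big),\qquad a(\tau)=\sqrt{w(\tau)},\qquad
Z_0(\tau)=(0,a(\tau)).$$
Then $w(\cdot)$ maps $\overline\Sigma_{\pi/2}$ bijectively onto $\overline\Omega\setminus\{0,w_*\}$, and
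\begin{equation}\label{eq:a}
|a'(\tau)|\asymp\min\{e^{\Re\tau/2},e^{-\Re\tau}\}.
\end{equation}
The closure of the range of $Z_0$ is $\Lambda=\{(0,\sqrt w)\,|\ w\in\overline\Omega\}$.

We have $a'=b(a)$, where $b(p)=p\,b_0(p^2)$ and the function
$b_0(\psi(\beta))=\psi'(\beta)\beta(1-\beta)/(2\psi(\beta))$ is holomorphic near $\overline\Omega$. For $h>0$,
our {\em model} is the time-$h$ map $T$ of the Hamiltonian system
$$\dot u=-b'(p)u,\qquad\dot p=b(p).$$
It is defined near $\Lambda$ and it has two saddles $0$ and $z_*=(0,\sqrt{w_*})$, with
$DT(0)=L_{h/2}$ and $DT(z_*)=L_{-h}$. They are connected by $Z_0$:
\begin{equation}\label{eq:T}
T(Z_0(\tau))=Z_0(\tau+h),\qquad
DT(Z_0(\tau))=\diag\Big(\frac{a'(\tau)}{a'(\tau+h)},\frac{a'(\tau+h)}{a'(\tau)}\Big).
\end{equation}

Let $\cQ$ be the real Banach space of all real $q\in\cC^6(\overline\Delta)$ which are
holomorphic in $\Delta\cap\{|\Im x|<\rho/2\}$. We write $\|q\|$ for the $\cC^6$ norm and
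$|q|_\infty$ for the supremum over $\Delta$. Fix a real-valued
$\chi_0\in\cC_0^\infty(x_0-r,x_0+r)$ equal to $1$ on $[x_-,x_+]$ and consider
\begin{equation}\label{eq:block}
u''=\chi_0(x)q(x)u-2u^3\quad\hbox{on }[0,1].
\end{equation}
Let $M_q$ be the transfer matrix of $u''=\chi_0qu$ on $[0,1]$. Put
$$\Lambda_+=\{(0,\sqrt w)\,|\ w\in\overline\Omega\cap\overline U,\ \Im X_0(w)\leq\rho/4\}.$$
Let $\Lambda_-$ be its complex conjugate and $\Lambda_0$ the closure of
$\Lambda\setminus(\Lambda_+\cup\Lambda_-)$. The real points of $\Lambda$ lie in $\Lambda_0$.

\begin{Lem}\label{LemB}
There are a $\cC^2$ map $B$ defined near $\Lambda\times\{0\}$ in $\C^2\times\cQ$, real in $z$, and
a $\cC^2$ function $X$ defined near $\Lambda_+\times\{0\}$, with $X((0,\sqrt w),0)=X_0(w)$, such
that the following holds.
\begin{itemize}
\item[(a)] Near $\Lambda_0\times\{0\}$, $B(\cdot,q)$ is the transfer map of \eqref{eq:block}. In
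particular it is holomorphic and $\partial_qB(z,q)\hat q=O(|\hat q|_\infty)$.
\item[(b)] Let $(z,q)$ be near $\Lambda_+\times\{0\}$ and let $q,\hat q\in\cQ$ be holomorphic near
$\tri(X(z,q))$. Then $B(\cdot,q)$, $X(\cdot,q)$ and $\partial_qB(\cdot,q)\hat q$ are holomorphic near $z$,
and at $(z,q)$
\begin{equation}\label{eq:dB}
\partial_qB\,\hat q=\hat q''(X)\,D_zB\,\nu+O(|\hat q|_\infty),\qquad
\nu:=\pi i\,(\partial_pX,-\partial_uX).
\end{equation}
\end{itemize}
The implied constants do not depend on $z,q,\hat q$.
\end{Lem}

\begin{proof}
By (D1) and (D2), solutions starting in $\Lambda_0$ have no pole on $[0,1]$ when $q=0$. So
(a) defines $B$ near $\Lambda_0\times\{0\}$. Solutions starting in $\Lambda_+$ have no pole on
$[0,x_-]\cup[x_+,1]$.

The map $\Psi_-(\cdot,\cdot,0)$ is injective on $\{(X_0(w),w/10)\,|\ w\in\overline U\}$, because
$H\circ\Psi_-=10\eta$. Its derivative is invertible there, because in addition
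$\partial_\zeta\Psi_-=-(u',u'')(x_-)\neq0$. For $(z,q)$ near $\Lambda_+\times\{0\}$ we solve
\eqref{eq:block} on $[0,x_-]$. By the inverse function theorem the data at $x_-$ equal
$\Psi_-(X,\eta,q)$, where $X$ and $\eta$ are $\cC^2$ functions of $(z,q)$. We may assume that
$\Im X<\rho/3$. Let $B(z,q)$ be the data at $1$ of the solution on $[x_+,1]$ which starts
from $\Psi_+(X,\eta,q)$. Near $\Lambda_-$ we define $B$ by conjugation.

Near $\Lambda_0\cap\Lambda_+$ we have $0<\Im X<\rho/3$. Then $q$ is holomorphic near $\tri(X)$ and the
cut misses $[x_-,x_+]$. By Lemma \ref{LemPole} the two definitions of $B$ agree there.

In the situation of (b), Lemma \ref{LemPole} shows that $X(\cdot,q)$ is holomorphic. Let
$\mathfrak c$ be the path from $x_-$ to $x_+$ which follows $[x_-,X]$ and $[X,x_+]$ and avoids $X$
along a small arc passing below it. For nearby $z$ and small real $t$, $B(z,q+t\hat q)$
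is the transfer map along the fixed path $[0,x_-]\cup\mathfrak c\cup[x_+,1]$, where $\chi_0:=1$ on
$\mathfrak c$. This gives the remaining holomorphy and $\det D_zB=1$.

For $\xi\in\C^2$, the Wronskian of $D_zu\,\xi$ and $\partial_qu\,\hat q$ vanishes at $0$ and has
derivative $\chi_0\hat q\,uD_zu\,\xi$. Integrating along the path and using \eqref{eq:rem}, we get
$$\det(D_zB\,\xi,\partial_qB\,\hat q)=\frac12\int\chi_0\hat q\,D_z(u^2)\xi\,dx
=-(D_zX\,\xi)\int_{\mathfrak c}\frac{\hat q(x)\,dx}{(x-X)^3}+O(|\hat q|_\infty|\xi|).$$
Close $\mathfrak c$ by the polygon through $x_++\frac{2i\rho}5$ and $x_-+\frac{2i\rho}5$, which stays
uniformly away from $X$. By the residue theorem the last integral equals
$\pi i\,\hat q''(X)+O(|\hat q|_\infty)$. Since $\det(\xi,\nu)=-\pi i\,D_zX\,\xi$, formula \eqref{eq:dB}
follows.
\end{proof}

\begin{Lem}\label{LemAttain}
The map $B_0:=B(\cdot,0)$ is biholomorphic near $\Lambda$. Moreover $B_0^{-1}$ is attainable
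on $B_0(\Lambda)$ and $T$ is attainable on $\Lambda$.
\end{Lem}

\begin{proof}
By Runge's theorem $b_0$ is a uniform limit of real polynomials near $\overline\Omega$. This
proves the claim for $T$. Next, $\psi_1(\beta)=\psi(\beta)/\beta$ has no zeros in the larger disc.
So for $s\in[0,1]$ the formula
$$t_s(w)=s\big(\psi_1(s^4\beta)/\psi_1(\beta)\big)^{1/4},\qquad w=\psi(\beta),$$
defines real holomorphic functions near $\overline\Omega$, with $t_0=0$ and $t_1=1$. For
$w\in\overline\Omega$ we have $w\,t_s(w)^4=\psi(s^4\beta)\in\overline\Omega$. By (D1) and the choice of $U$, the
point $1$ is not a pole of any $u_{\sqrt w}$ with $w\in\overline\Omega$, i.e. $\overline\Omega\cap\Pi=\emptyset$.
Hence $t_s(w)$ is not a pole of $u_{\sqrt w}$, and $s\mapsto(u_{\sqrt w},u_{\sqrt w}')(t_s(w))$ solves
$$\frac{dz}{ds}=(\partial_st_s)(H(z))\,(p,-2u^3),\qquad s\in[0,1].$$
Thus the time-one map of this system is defined and biholomorphic near $\Lambda$. It
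equals $B_0$ near $0$, hence near the connected set $\Lambda$. Now approximate $\partial_st_s(w)$
uniformly by functions which are piecewise constant in $s$ and are real polynomials
in $w$. The resulting fields have elementary Hamiltonians, namely polynomials in
$H$. Their backward flows converge to $B_0^{-1}$ near $B_0(\Lambda)$.
\end{proof}

\section{Exact connections via poles}\label{sect:Exact}

Given real polynomials $P_1,\dots,P_d$, let
$$T_\mu(u,p)=T\Big(u+\sum_{j=1}^d\mu_jp^3P_j(p^2),\,p\Big),\qquad
\cA_0(z,M,\mu)=T_\mu\big(B_0^{-1}(M_0M^{-1}z)\big).$$
The map $\cA_0$ is holomorphic near the compact set
$\mathcal K=B_0(\Lambda)\times\{M_0\}\times\{0\}\subset\C^2\times\C^{2\times2}\times\C^d$, and
$\cA_0(B_0(z),M_0,0)=T(z)$. We show that, after any small perturbation of $\cA_0$, the
connection can be restored by a choice of $q$ and $\mu$.

\begin{Th}\label{ThExact}
There are $h>0$ and $P_1,\dots,P_d$ with the following property. For every $\eps>0$ and
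every small neighborhood $\cW$ of $\mathcal K$ there is $\alpha_0>0$ such that, if
$\cA:\cW\to\C^2$ is real and holomorphic, $|\cA-\cA_0|\leq\alpha_0$ and
$$F(z,q,\mu):=\cA(B(z,q),M_q,\mu),$$
then there are $q\in\cQ$, $\mu\in\R^d$ and a continuous $Z:\R\to\R^2$ satisfying
$\sup_\R|Z-Z_0|+\|q\|+|\mu|\leq\eps$ and
\begin{equation}\label{eq:inv}
F(Z(\tau),q,\mu)=Z(\tau+h)\quad\hbox{for all }\tau\in\R.
\end{equation}
\end{Th}

We begin with the linearized equation. For $\sigma\leq\pi/2$ let $\cH_\sigma$ be the space of
bounded, real and holomorphic maps $\Sigma_\sigma\to\C^2$, and let $\|\cdot\|_\sigma$ be the supremum
norm on $\Sigma_\sigma$. For $\xi\in\cH_\sigma$ and $E=(E_1,E_2)\in\cH_\sigma$ define
$$\cL\xi(\tau)=DT(Z_0(\tau))\xi(\tau)-\xi(\tau+h),\qquad
\cM E(\tau)=\sum_{k\in\Z}a'(\tau+kh+h)E_1(\tau+kh).$$
The Melnikov function $\cM E$ is $h$-periodic, and $\|\cM E\|_\sigma\leq C\|E\|_\sigma$ by
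\eqref{eq:a}.

\begin{Lem}\label{LemLinear}
There is $C=C(h)$ such that for every $E\in\cH_\sigma$ one can find $\xi\in\cH_\sigma$ with
$\|\xi\|_\sigma\leq C\|E\|_\sigma$ and $\|\cL\xi-E\|_\sigma\leq C\|\cM E\|_\sigma$.
\end{Lem}

\begin{proof}
Let $\vartheta(\tau)=\pi^{-1/2}\int_{-\infty}^\tau e^{-s^2}ds$ and $\Theta=\vartheta(\cdot+h)-\vartheta$. Then $\Theta$ has
Gaussian decay in the strip and $\sum_k\Theta(\cdot+kh)=1$. Put
$g_1=a'(\cdot+h)E_1-\Theta\cM E$ and $g_2=E_2/a'(\cdot+h)$. Since $\sum_kg_1(\cdot+kh)=0$, we may
define $\xi$ by
\begin{align*}
a'\xi_1&=\sum_{k\geq0}g_1(\cdot+kh)=-\sum_{k<0}g_1(\cdot+kh),\\
\xi_2/a'&=\sum_{k\geq0}\big((1-\vartheta)g_2\big)(\cdot+kh)-\sum_{k<0}(\vartheta g_2)(\cdot+kh).
\end{align*}
The bound on $\xi$ follows from \eqref{eq:a}; for $\xi_1$ use the first sum if
$\Re\tau\geq0$ and the second one otherwise. By \eqref{eq:T} we have
$\cL\xi-E=(-\Theta\cM E/a'(\cdot+h),0)$.
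\end{proof}

\begin{altproof}{Theorem \ref{ThExact}}
The proof consists of five steps. We first fix $h$, and then a large integer $N$
together with the polynomials $P_j$. We may assume that $\eps$ is small and
$\alpha_0\leq\eps$. The constants $c,C>0$ and those implied by $O(\cdot)$ may depend on $h$, but not
on $N$ or $\cW$. Constants $C_N$ may depend on $N$ and $\cW$ as well. The symbol $o(1)$
refers to $\eps\to0$ with $N$ and $\cW$ fixed.

\medskip\noindent{\em Step 1. Position of the poles.}
Let $R=\{\tau\in\overline\Sigma_{\pi/2}\,|\ Z_0(\tau)\in\Lambda_+\}$ and $Y_0(\tau)=X_0(w(\tau))$. The set $R$ is
compact, it lies in $\{\Im\tau>0\}$, and $Y_0$ is univalent near $R$. Let $\tau_1\in R$ be a
point where $\Im Y_0$ attains its minimum $-\rho$. By (D2) and the open mapping theorem,
$w(\tau_1)\in U$ and $\Im\tau_1=\pi/2$. Minimality gives $Y_0'(\tau_1)=-b_1$ for some $b_1>0$. Put
$$c_0=\frac\rho{4r}\leq\frac1{16},\qquad\ell(x)=\Im x+c_0|x|.$$
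The function $\ell$ is convex, subadditive and $2$-Lipschitz.

Choose a small $r_1>0$ such that $R_1=\{\tau\in\overline\Sigma_{\pi/2}\,|\ |\tau-\tau_1|<r_1\}$ is a proper
subset of $R$ and $|Y_0'+b_1|<c_0b_1/4$ on $R_1$. Set
$$c_2=c_0\min_{R\setminus R_1}|Y_0-Y_0(\tau_1)|>0,\qquad c_1=\min\{b_1,c_2/(2\pi)\}.$$
We fix $h\in(0,r_1/10)$ such that $|Y_0(\tau)-Y_0(\tau_1)|<\frac18\min\{\rho,c_2\}$ for
$|\tau-\tau_1|\leq3h$.

A quadruple $(\sigma,Z,q,\mu)$ with $\sigma\in[\frac{\pi-h}2,\frac\pi2]$, $Z\in\cH_\sigma$, $q\in\cQ$ and $\mu\in\R^d$ is
called {\em admissible} if
\begin{itemize}
\item[(A1)] $\|Z-Z_0\|_\sigma+\|Z'-Z_0'\|_\sigma+\|q\|+|\mu|\leq\eps$;
\item[(A2)] $q$ is holomorphic near $\tri(Y(\tau))$ for every $\tau\in R\cap\Sigma_\sigma$, where
$Y(\tau):=X(Z(\tau),q)$.
\end{itemize}
Until the end of Step 4 we work with one admissible quadruple. By Lemma \ref{LemB},
$Y$ is holomorphic and $o(1)$-close to $Y_0$ in $\cC^1$. Hence on the convex set
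$R_1\cap\Sigma_\sigma$
\begin{equation}\label{eq:affine}
|Y(\tau)-Y(\tau')+b_1(\tau-\tau')|\leq\tfrac12c_0b_1|\tau-\tau'|,
\end{equation}
and $Y$ extends to a bi-Lipschitz map of its closure. Define
$$S=\{Y(\tau')\,|\ \Im\tau'=\sigma,\ |\Re(\tau'-\tau_1)|\leq h\},\qquad d_S(x)=\min_{s\in S}\ell(x-s).$$
The slit $S$ lies in $\{\Im x\leq-3\rho/4\}$, so
\begin{equation}\label{eq:above}
d_S(x)\geq\rho/4\quad\hbox{if }\Im x\geq-\rho/2.
\end{equation}
We claim that
\begin{equation}\label{eq:dist}
d_S(Y(\tau))\geq c_1(\sigma-\Im\tau)\quad\hbox{for }\tau\in R\cap\Sigma_\sigma.
\end{equation}
For $\tau\in R_1$ this follows from \eqref{eq:affine}. For $\tau\notin R_1$ the minimality of $\tau_1$
gives $\ell(Y_0(\tau)-Y_0(\tau_1))\geq c_2$, and hence $d_S(Y(\tau))\geq c_2/2$.

Finally, let $\zeta\in\Delta$ and $\Im\zeta\leq-\rho/2$. Then $\ell(\zeta-x_\pm)\leq0$, and by convexity
$\ell(\zeta-x)\leq0$ for $x\in\tri(\zeta)$. Subadditivity yields
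\begin{equation}\label{eq:cone}
d_S\geq d_S(\zeta)\quad\hbox{on }\tri(\zeta).
\end{equation}

\medskip\noindent{\em Step 2. Low modes.}
Let $d=2N+1$ and let $\mathsf e_1,\dots,\mathsf e_d$ be the functions $1$, $\cos(2\pi k\tau/h)$ and
$\sin(2\pi k\tau/h)$, $1\leq k\leq N$. Regarded as a function of $w$, $\Theta\mathsf e_j/(a'a^3)$ is real,
holomorphic in $\Omega$ and continuous on $\overline\Omega$. By Mergelyan's theorem it can be
uniformly approximated by real polynomials $P_j$. By \eqref{eq:T}, at $\mu=0$,
$$\cM\big(\partial_{\mu_j}T_\mu(Z_0)\big)=\sum_{k\in\Z}\big(a'a^3P_j(w)\big)(\cdot+kh).$$
So we can fix $P_j$ such that this function differs from $\mathsf e_j$ by at most $N^{-2}$ on
$\Sigma_{\pi/2}$.

By (A2) and Lemma \ref{LemB} the error $E=F(Z,q,\mu)-Z(\cdot+h)$ belongs to $\cH_\sigma$.
Suppose that $\|E\|_\sigma\leq\alpha$ and write
$$-\cM E=\sum_{k\in\Z}\mathsf f_ke^{-2\pi ik\tau/h}=f_0+f_++f_-,$$
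where $f_0$, $f_+$, $f_-$ contain the terms with $|k|\leq N$, $k>N$, $k<-N$ respectively.
Then $|\mathsf f_k|\leq C\alpha e^{-2\pi|k|\sigma/h}$ and $f_-(\tau)=\overline{f_+(\bar\tau)}$. We have
$f_0=\sum_j\hat\mu_j\mathsf e_j$ with real $\hat\mu_j=O(\alpha)$. Here and below the derivatives of $F$ are
taken at $(Z(\tau),q,\mu)$. By (A1) and the Cauchy estimates for $\cA-\cA_0$,
\begin{equation}\label{eq:low}
\|\cM(\partial_\mu F\,\hat\mu)-f_0\|_\sigma\leq(CN^{-1}+o(1))\alpha.
\end{equation}
The $L^1$ bound for the Dirichlet kernel gives $\|f_0\|_\sigma\leq C\alpha\log N$, and
$|f_-|\leq C\alpha$ for $\Im\tau\geq0$. Hence $|f_+|\leq C\alpha\log N$ for $0\leq\Im\tau<\sigma$. The Schwarz
lemma in the variable $e^{-2\pi i\tau/h}$ yields
\begin{equation}\label{eq:layer}
|f_+(\tau)|\leq C\alpha\log N\;e^{-2\pi N(\sigma-\Im\tau)/h}\quad\hbox{for }\tau\in\Sigma_\sigma.
\end{equation}

\medskip\noindent{\em Step 3. High modes.}
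Fix a smooth $\chi\geq0$ supported in $\{|\Re(\tau-\tau_1)|<h,\ |\Im(\tau-\tau_1)|<2h\}$ such that
$\sum_k\chi(\tau+kh)\leq1$, with equality if $|\Im(\tau-\tau_1)|\leq h$. Let
$0<\delta\leq\min\{h,\rho/(2c_1)\}$. We construct $\hat q\in\cQ$ such that
\begin{itemize}
\item[(q1)] $|\hat q|_\infty\leq CN^{-1/4}\alpha$ and $\|\hat q\|\leq C\delta^{-6}\alpha$;
\item[(q2)] $\hat q$ is holomorphic near $\tri(\zeta)$ whenever $\zeta\in\Delta$, $\Im\zeta<\rho/2$ and
$d_S(\zeta)>c_1\delta/4$;
\item[(q3)] $\pi i\,Y_0'(\tau)\,\hat q''(Y(\tau))=\chi(\tau)f_+(\tau)+O(N^{-1/4}\alpha)$ for
$\tau\in R\cap\Sigma_{\sigma-\delta}$.
\end{itemize}
We use Vitushkin's localization operator \cite{Vitushkin}. Let $g=f_+/(\pi iY_0')$. On
$Y(R_1\cap\Sigma_\sigma)$ put
$$\phi_1=(\chi g)\circ Y^{-1},\qquad\phi_2=(g\circ Y^{-1})\,\bar\partial(\chi\circ Y^{-1}),$$
and extend both functions by $0$ to $\C$. They are supported in $\{\Im x\leq-3\rho/4\}$.
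Outside $S$ the function $\phi_1$ is smooth and $\bar\partial\phi_1=\phi_2$. Therefore
$\phi=\phi_1-\frac1{\pi x}*\phi_2$ is holomorphic in $\C\setminus S$. By H\"older's inequality and
\eqref{eq:layer},
\begin{equation}\label{eq:phi}
\sup_\C|\phi-\phi_1|\leq C\|\phi_2\|_{L^3}\leq CN^{-1/3}\alpha\log N\leq CN^{-1/4}\alpha.
\end{equation}

Along vertical lines $d_S$ increases with slope at least $1-c_0$. So $\{d_S>0\}$ is the
region above a continuous graph. It is simply connected, contains $\R$ and misses
$S$. Let $Q$ be holomorphic there, with $Q''=\phi$ and $Q(x_0)=Q'(x_0)=0$. For
$\tau\in\supp\chi\cap\Sigma_\sigma$ we have $d_S(Y(\tau))\leq C(\sigma-\Im\tau)$. Hence by \eqref{eq:layer}
$$|\phi_1(x)|\leq C\alpha\log N\;e^{-cNd_S(x)}\quad\hbox{if }d_S(x)>0.$$
We integrate from $x_0$ first horizontally and then vertically. Together with
\eqref{eq:phi} this gives $|Q'|+|Q|\leq CN^{-1/4}\alpha$ on the part of $\{d_S>0\}$ lying in any
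fixed disc.

Extend $Q$ by $0$ and let $Q_\delta$ be its convolution with a radial mollifier of radius
$c_1\delta/8$. By the mean value property, $Q_\delta=Q$ on $\{d_S>c_1\delta/4\}$. We set
$$\hat q(x)=Q_\delta(x)+\overline{Q_\delta(\bar x)}.$$
Property (q1) is clear. By \eqref{eq:above}, $Q_\delta$ is holomorphic near
$\{\Im x\geq-\rho/2\}$. This shows that $\hat q\in\cQ$ and proves (q2) for $\Im\zeta\geq-\rho/2$. For the
remaining $\zeta$ we use \eqref{eq:cone}.

If $\tau\in R\cap\Sigma_{\sigma-\delta}$, then \eqref{eq:dist} and \eqref{eq:above} give
$\hat q''(Y(\tau))=\phi(Y(\tau))+\overline{\phi(\overline{Y(\tau)})}$. Here $\phi_1(\overline{Y(\tau)})=0$, since
$\Im Y<\rho/3$. Moreover $\phi_1(Y(\tau))=\chi(\tau)g(\tau)$; for $\tau\notin R_1$ both sides vanish by the
choice of $h$. So (q3) follows from \eqref{eq:phi}.

\medskip\noindent{\em Step 4. Reduction of the error.}
By \eqref{eq:dist} and (q2), Lemma \ref{LemB}(b) applies at $Z(\tau)$ for every
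$\tau\in R\cap\Sigma_{\sigma-\delta}$. We use conjugation if $\bar\tau\in R$, and Lemma \ref{LemB}(a) for the
other $\tau$. It follows that $\partial_qF\,\hat q\in\cH_{\sigma-\delta}$, with norm at most $C_N\alpha$. The
dependence of $F$ on $M_q$ contributes only $O(|\hat q|_\infty)$. So
$\partial_qF\,\hat q=O(N^{-1/4}\alpha)$ if $\tau,\bar\tau\notin R$, while
$$\partial_qF\,\hat q=\hat q''(Y)\,D_zF\,\nu+O(N^{-1/4}\alpha)\quad\hbox{if }\tau\in R.$$
Since $D_zF=DT(Z_0)+o(1)$, formula \eqref{eq:T} gives on $R$
$$a'(\tau+h)(D_zF\,\nu)_1=\pi i\,a'(\tau)\,\partial_pX(Z_0(\tau),0)+o(1)=\pi i\,Y_0'(\tau)+o(1).$$
We insert (q3) and sum over the translates of $\tau$, using \eqref{eq:a}. This yields
$$\cM(\partial_qF\,\hat q)(\tau)=f_+(\tau)\sum_k\chi(\tau+kh)+f_-(\tau)\sum_k\chi(\bar\tau+kh)
+\big(O(N^{-1/4})+o(1)\big)\alpha.$$
If the first sum differs from $1$, then $\sigma-\Im\tau\geq h/2$, and $f_+(\tau)=O(N^{-1}\alpha)$ by
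\eqref{eq:layer}. The second sum is treated in the same way. In view of
\eqref{eq:low}, the map $\widetilde E=E+\partial_qF\,\hat q+\partial_\mu F\,\hat\mu$ satisfies
$$\|\widetilde E\|_{\sigma-\delta}\leq C_N\alpha,\qquad
\|\cM\widetilde E\|_{\sigma-\delta}\leq(CN^{-1/4}+o(1))\alpha.$$
Let $\xi$ be given by Lemma \ref{LemLinear} applied to $-\widetilde E$. By the Cauchy estimate
and (q1),
\begin{equation}\label{eq:incr}
\|\xi\|_{\sigma-2\delta}+\|\xi'\|_{\sigma-2\delta}+\|\hat q\|+|\hat\mu|\leq C_N\delta^{-6}\alpha.
\end{equation}
Suppose that the right-hand side is at most $\eps$. The second derivatives of $F$ are
bounded by $C_N$ near $\Lambda\times\{0\}\times\{0\}$. So the error of $(Z+\xi,q+\hat q,\mu+\hat\mu)$ is
$$E^+=(\widetilde E+\cL\xi)+(D_zF-DT(Z_0))\xi+O(C_N\delta^{-12}\alpha^2).$$
As $\|\xi\|_{\sigma-\delta}\leq C_N\alpha$, the first two terms are bounded by $(CN^{-1/4}+o(1))\alpha$. We now
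fix $N$ such that $CN^{-1/4}\leq1/8$. Then for all small $\eps$
\begin{equation}\label{eq:new}
\|E^+\|_{\sigma-2\delta}\leq\tfrac14\alpha+C_N\delta^{-12}\alpha^2.
\end{equation}

\medskip\noindent{\em Step 5. Iteration.}
Put $\delta_k=2^{-k/20}\delta_0$, where $\delta_0\leq\rho/(2c_1)$ and $2\sum_k\delta_k\leq h/2$. Let $\sigma_0=\pi/2$,
$\sigma_{k+1}=\sigma_k-2\delta_k$ and $\alpha_k=2^{-k}\alpha_0$. The quadruple $(\sigma_0,Z_0,0,0)$ is admissible and
its error is at most $\alpha_0$.

Suppose that admissible quadruples $(\sigma_j,Z_j,q^{(j)},\mu^{(j)})$ with errors at most $\alpha_j$ have
been constructed for $j<k$. Apply Steps 1--4 to the last one, with $\delta=\delta_{k-1}$ and
$\alpha=\alpha_{k-1}$, to get $(\sigma_k,Z_k,q^{(k)},\mu^{(k)})$. Note that
$\delta_j^{-12}\alpha_j\leq2^{-2j/5}\delta_0^{-12}\alpha_0$. Hence, if $\alpha_0$ is small, independently of $k$, then
(A1) holds by \eqref{eq:incr} and the new error is at most $\alpha_k$ by \eqref{eq:new}.

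It remains to check (A2). Let $Y_j$, $S_j$ and $\hat q_j$ be the objects belonging to stage
$j$. For $j<k$ and $\tau\in R\cap\Sigma_{\sigma_k}$, estimate \eqref{eq:incr} gives
$$|Y_k(\tau)-Y_j(\tau)|\leq C_N\sum_{i\geq j}\delta_i^{-6}\alpha_i\leq c_1\delta_j/4,$$
again for small $\alpha_0$. By \eqref{eq:dist} we get $d_{S_j}(Y_k(\tau))\geq c_1\delta_j/2$. So by (q2)
each $\hat q_j$ is holomorphic near $\tri(Y_k(\tau))$, and so is $q^{(k)}=\sum_{j<k}\hat q_j$.

Thus the iteration never stops. By \eqref{eq:incr}, $q^{(k)}$ converges in $\cQ$, $\mu^{(k)}$
converges in $\R^d$ and $Z_k$ converges uniformly on $\R$. The limits satisfy
\eqref{eq:inv}.
\end{altproof}

\section{Nonexistence of gap solitons}\label{sect:Proof}

We first realize the connection by a scattering map.

\begin{Lem}\label{LemMap}
There are $0<t_1<t_2$ and an integer $n_0$ such that for every $t\in[t_1,t_2]$ there is a
sign-changing $G\in\cC_0^\infty((0,n_0\pi),\R)$ with the following property. The map
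$L_t\circ\cN_G$ has a real fixed point $z_\infty\neq0$, and every real orbit $(z_k)_{k\leq0}$ with
$0\neq z_k\to0$ as $k\to-\infty$ extends to all $k\in\Z$ and converges to $z_\infty$ or $-z_\infty$ as
$k\to+\infty$.
\end{Lem}

\begin{proof}
Take $h$ and $P_j$ from Theorem \ref{ThExact}. The shear in the definition of $T_\mu$ is
the time-one map of an elementary Hamiltonian. By Lemma \ref{LemAttain} the map
$$\Psi(z,\mu)=L_{h/2}^{-1}\,T_\mu\big(B_0^{-1}(M_0z)\big)$$
is attainable on $M_0^{-1}B_0(\Lambda)$, and $D_z\Psi(0,0)=I$. So by Lemma \ref{LemApprox} it is
a uniform limit of maps $\cN_{G_\mu}$ on a fixed neighborhood of $M_0^{-1}B_0(\Lambda)\times\{0\}$.

For $s\in(0,1)$ let $\Ga_0\in\cC_0^\infty(-s,1+s)$ satisfy $|\Ga_0|\leq2$ and $\Ga_0=2$ on $[0,1]$, and let it
take a negative value somewhere. Let $J_0$ be the transfer map of $u''=0$ from $0$ to $-s$,
followed by that of $-u''=\Ga_0u^3$ from $-s$ to $0$. Let $J_1$ be the transfer map of
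$-u''=\Ga_0u^3$ from $1$ to $1+s$, followed by that of $u''=0$ from $1+s$ to $1$. As $s\to0$, both
maps tend to the identity locally uniformly on $\C^2$. Consequently the real
holomorphic map
$$\cA(z,M,\mu)=J_0\circ L_t\circ\cN_{G_\mu}\big(M^{-1}J_1(z)\big)$$
is as close to $\cA_0$ as we wish on a fixed neighborhood $\cW$ of $\mathcal K$, provided that
$\cN_{G_\mu}$ is close to $\Psi$, $s$ is small and $t$ is close to $h/2$.

Let $\eps>0$ be small and let $\alpha_0\leq\eps$ be given by Theorem \ref{ThExact}. We fix the
family $G_\mu$, the function $\Ga_0$ and an interval $[t_1,t_2]$ around $h/2$ so that
$|\cA-\cA_0|\leq\alpha_0$ for all $t\in[t_1,t_2]$. For each such $t$ we obtain $q$, $\mu$ and $Z$ satisfying
\eqref{eq:inv}. Write $F=F(\cdot,q,\mu)$.

The function $\chi_0q$ is smooth and real on $\R$. Apply \eqref{eq:Liouville} to
$-u''+\chi_0qu=\Ga_0u^3$, with the pair $y$ such that $y(x)=(1,x)$ for $x\leq0$. Since $q$ is
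small, $y_1>0$ on $[-1,2]$. We get a sign-changing $G^q\in\cC_0^\infty(-\frac\pi2,\frac\pi2)$ such that
$$\cN_{G^q}=M_q^{-1}\circ J_1\circ B(\cdot,q)\circ J_0$$
at all points which $J_0$ maps near $\Lambda_0$. Placing translates of $G^q$ and $G_\mu$ one after
another, we find a sign-changing $G\in\cC_0^\infty(0,n_0\pi)$ with $\cN_G=\cN_{G_\mu}\circ\cN_{G^q}$, where
$n_0$ does not depend on $t$. At the same points
\begin{equation}\label{eq:conjF}
J_0\circ(L_t\circ\cN_G)=F\circ J_0.
\end{equation}

For small $\eps$, $F$ is $\cC^1$-close to $T$ near the saddles $0$ and $z_*$, and $F(0)=0$. By the
local theory of hyperbolic fixed points \cite[Section 6.2]{KH}, there are squares
$\mathcal S_0$ and $\mathcal S_*$ in $\R^2$, centered at $0$ and $z_*$ and independent of small $\eps$, with
two properties. First, the points which have a backward $F$-orbit in $\mathcal S_0$ form a
continuous graph over the $p$-axis, and these orbits tend to $0$. Second, every forward
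$F$-orbit in $\mathcal S_*$ converges to the unique fixed point $\tilde z_*\neq0$ of $F$ in $\mathcal S_*$.

Choose $\tau_*$ with $Z_0((-\infty,\tau_*])\subset\frac12\mathcal S_0$. We may assume that $\eps<a(\tau_*)$ and that $\eps$
is small compared with the squares. By \eqref{eq:inv}, $Z((-\infty,\tau_*])$ is a connected
subset of the graph. It accumulates at $0$ and contains a point with $p>0$. Hence it
contains all points of the graph with small $p>0$.

Let $(z_k)$ be as in the statement. By \eqref{eq:conjF}, $J_0(z_k)$ is a nonzero point of the
graph for all sufficiently negative $k$. All the maps are odd, so after a change of
sign we may assume that $J_0(z_{k})=Z(\tau)$ for some $k$ and $\tau$. By \eqref{eq:inv} and
\eqref{eq:conjF} the orbit continues for all times, and $J_0(z_{k+j})=Z(\tau+jh)$ for $j\geq0$.
These points lie in $\mathcal S_*$ for large $j$, so they converge to $\tilde z_*$. We put
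$z_\infty=J_0^{-1}(\tilde z_*)$.
\end{proof}

\begin{altproof}{Theorem \ref{ThMain}}
Let $\kappa=t_1/n_0$ and suppose that $\gamma\leq\kappa n$. Take an integer $j$ with $j(t_2-t_1)\geq\gamma$.
Then $m\gamma=jt$ for some integer $m\geq1$ and some $t\in[t_1,t_2]$, and
$$mn\geq m\gamma/\kappa\geq jn_0.$$
Let $G$ be given by Lemma \ref{LemMap}. By \eqref{eq:conj} there is a sign-changing
$\widetilde G\in\cC_0^\infty(0,mn\pi)$ such that
$$(L_t\circ\cN_G)^j=L_{m\gamma}\circ\cN_{\widetilde G}.$$

Write the Floquet pair from \eqref{eq:Floquet} as $y=\varrho e_\theta$ and let $x_*$ be a zero of
$y_2$. Replacing $y$ by $-y$ if necessary, we may assume that $\theta(x_*)=0$. Counting the
zeros of $y_2$ gives $\theta(x_*+m)=mn\pi$. Define
$$\Ga=\varrho^{-6}\,(\widetilde G\circ\theta)\quad\hbox{on }[x_*,x_*+m]$$
and extend it $m$-periodically. This function changes sign and vanishes near the
points $x_*+km$, $k\in\Z$. It is of class $\cC^1$, and of class $\cC^\infty$ if $V$ is.

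Let $K=1$ and let $u\neq0$ be a solution which vanishes at $-\infty$. Near $x_*+km$ it solves the
linear equation, so $u(x)=(-1)^{kmn}z_k\cdot y(x-km)$ there, and $0\neq z_k\to0$ as $k\to-\infty$. By
\eqref{eq:Liouville} and \eqref{eq:Floquet},
$$z_{k+1}=L_{m\gamma}\,\cN_{\widetilde G}(z_k)=(L_t\circ\cN_G)^j(z_k).$$
The intermediate iterates tend to $0$ as well. By Lemma \ref{LemMap}, $u$ extends to $\R$
and $z_k\to\pm z_\infty$ as $k\to+\infty$. The constant sequence $z_\infty$ corresponds to a $2m$-periodic
solution $u_*\neq0$. By continuous dependence on initial data, $u\mp u_*\to0$ at $+\infty$.

Now let $K$ be arbitrary and let $u\neq0$ vanish at $-\infty$. By \eqref{eq}, $u''$ and hence $u'$
vanish at $-\infty$. All components of $u$ solve the same linear equation
$v''=(V-\Ga|u|^2)v$. Their Wronskians are constant and tend to $0$, so the components are
proportional. Thus $u=v\,\mathbf e$, where $|\mathbf e|=1$ and $v$ solves the scalar equation.
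\end{altproof}

\begin{altproof}{Corollary \ref{Cor}}
The Floquet exponent is continuous in $\lambda$ and vanishes on the spectrum, which gives
(a). If $\lambda>0$ and $y''=(W-\lambda)y$, then
$$|(y'^2+\lambda y^2)'|=|2Wyy'|\leq\lambda^{-1/2}|W|_\infty(y'^2+\lambda y^2).$$
Hence $\gamma\leq|W|_\infty/(2\sqrt\lambda)$, which gives (b). All finite gaps lie above the first
antiperiodic eigenvalue, which is at least $\pi^2-|W|_\infty$. So (c) follows from (b).
\end{altproof}

\end{document}
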